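# Parametric shortest paths and tropical eigenvalues: the exact exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let the edge lengths of a graph on $n$ nodes be affine functions of a parameter. Gusfield (1980) showed that the distance between two nodes has at most $n^{\log_2 n+O(1)}$ linear pieces, and Carstensen (1983) showed that $n^{\Omega(\log n)}$ can occur. We prove that the maximum is $n^{(1/4+o(1))\log_2 n}$, and $n^{(d/4+o(1))\log_2 n}$ for $d$ parameters. For the tropical eigenvalue and the polytrope along a line, the maximum is $n^{(1/2+o(1))\log_2 n}$. Thus minimum mean cycles can change far more often than shortest paths.

## 1. Introduction

We work in the *min-plus* algebra, where $u\oplus v=\min\{u,v\}$ and $u\odot v=u+v$. A matrix $A\in\mathbb R^{n\times n}$ assigns lengths to the edges of the complete digraph with loops. If no cycle is negative, the *Kleene star* $A^*=I\oplus A\oplus A^2\oplus\cdots$ is the matrix of distances. For any $A$, the *tropical eigenvalue* is the minimum cycle mean
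$$\lambda(A)=\min_C \frac{A(C)}{|C|}.$$
Subtracting $\lambda(A)$ from every entry gives a matrix $\bar A$ without negative cycles. The columns of $\bar A^*$ generate the *polytrope* of $A$.

These maps are piecewise linear. The parametric shortest path problem asks how many pieces they can have when $A$ depends affinely on a few parameters. The classical bounds of Gusfield [Gu] and Carstensen [Ca] leave the constant in the exponent open. We determine it.

A *$d$-parameter network* is an affine map $t\mapsto A(t)$, defined on an open convex set $\Omega\subseteq\mathbb R^d$, whose entries are positive on $\Omega$. Let $\varphi_d(n)$ be the largest number of regions of linearity of $t\mapsto A(t)^*_{1n}$. Let $\Phi_d(n)$ be the same quantity for the whole matrix $A(t)^*$.

**Theorem 1.** *For $1\le d\le\sqrt n$, both $\log\varphi_d(n)$ and $\log\Phi_d(n)$ equal*
$$d\left(\tfrac14\log^2 n+O(\log^{5/3}n+\log n\log d)\right).$$
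*The lower bound is attained by layered acyclic graphs and by undirected graphs.*

Positivity can be dropped for acyclic graphs. For $d=1$ it can be replaced by the absence of negative cycles (Section 6).

Now let $A(t)=A_0+tA_1$ be an arbitrary line. Let $\psi(n)$ be the largest number of linear pieces of $\lambda(A(t))$, and $\Psi(n)$ that of the pair $(\lambda(A(t)),\bar A(t)^*)$.

**Theorem 2.** *Both $\log\psi(n)$ and $\log\Psi(n)$ equal $\tfrac12\log^2n+O(\log^{5/3}n)$.*

**Corollary 3.** *We have $\psi(n)=\varphi_1(n)^{2+o(1)}$. A one-parameter network needs $n^{\sqrt2-o(1)}$ nodes to have a distance function with $\psi(n)$ pieces.*

### Connections to literature

Carstensen's construction was refined by Mulmuley and Shah [MS] and made planar by Gajjar and Radhakrishnan [GR]. For several parameters, [GR] and Barth, Funke and Proissl [BFP] give $n^{O_d(\log^d n)}$. A recent preprint [CGR], which we quote from memory, obtains $n^{\Theta(d\log n)}$. So the order of magnitude of the exponent is not new. Our contribution is its leading constant and the separation of cycle means from paths, for which we know of no earlier result.

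Our setting for Theorem 2 comes from Tran [Tr]. She describes the cones of linearity of the Kleene star as the normal fan of a Minkowski sum, indexed by systems of paths closed under taking subpaths. She then obtains the polytrope fan by restricting to the boundary of the cone on which the star exists, and flattening that boundary. We count the cones of these fans that an affine subspace can meet. The normal fan of a Minkowski sum is a common refinement, like those in Proposition 6. Undoing the flattening turns a line into a convex plane curve, which appears in Proposition 7.

Several ingredients are borrowed. Hrubeš and Yehudayoff [HY] bound the number of pieces in one parameter by monotone formula size. Lemma 4 is a version of an inequality of Weibel [We], proved by the standard lexicographic form of Helly's theorem [Ma, §8.1]. Random hubs go back to [UY], and Proposition 12(a) is the tropical analogue of Volkov's depth bound for reachability [Vo]. The acyclic lower bound follows the scheme of [Ca, MS, GR], with two recursive copies where [GR] uses three.

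The main new steps are Proposition 12(b), which lowers the constant from $1/2$ to $1/4$, and Proposition 16, which attains $1/2$ for cycles.

### Organization

Section 2 bounds the number of regions of a tropical formula. Section 3 confines the pieces of a shortest path to nearly disjoint sets of nodes. Section 4 builds small formulas and proves the upper bounds. Section 5 proves the lower bounds. We close with examples in Section 6.

### Notation

Logarithms are binary, $n$ is large, $x=\log n$, $V=[n]$ and $z_+=\max\{z,0\}$. Paths are simple, while walks need not be. Implied constants are absolute. On a bounded parameter set, a missing edge is represented by a large constant length.

## 2. Regions of a tropical formula

Let $f$ be a minimum of finitely many affine functions on $\Omega$. Its *regions* are the nonempty interiors of the sets $\{f=\ell\}$ with $\ell$ affine. They are disjoint and convex, and their union is dense. A *joint region* of $f_1,\dots,f_k$ is a nonempty intersection of one region of each. Let $N(f_1,\dots,f_k)$ be the number of joint regions.

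**Lemma 4.** *If $k\ge d$, then $N(f_1,\dots,f_k)\le\sum_{|I|=d}N(f_i:i\in I)$.*

*Proof.* Pick a point in each joint region. For a region $C$ of $f_i$, let $C'\subseteq C$ be the convex hull of the picked points in $C$.

Given a joint region $C_1\cap\dots\cap C_k$, let $p$ be the lexicographically least point of the nonempty compact set $\bigcap_iC_i'$. The points lexicographically smaller than $p$ form a convex set which misses this intersection. By Helly's theorem it already misses $\bigcap_{i\in I}C_i'$ for some $I$ of size $d$. Hence $I$ and $(C_i)_{i\in I}$ determine $p$, and $p$ determines every $C_i$. ∎

**Definition 5.** Put $\theta=d+3$. A *formula* is either a *leaf*, namely an entry $A_{uv}$ or the constant $0$, or an expression
$$F=\min_{1\le k\le w}(G_k+H_k)$$
in formulas $G_k,H_k$. A leaf is its own only *term*. The terms of $F$ are the sums of a term of $G_k$ and a term of $H_k$, so $F$ is the minimum of its terms.

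A leaf has $\tau=\rho=1$. Otherwise, $\tau(F)$ is the largest of the numbers $\rho(G_k),\rho(H_k)$, and $\rho(F)=\theta\,w\,\tau(F)$. We call $\rho(F)$ the *cost* of $F$. A plain minimum is the case $H_k=0$.

**Proposition 6.** *Let $A(t)$ be affine in $t\in\Omega\subseteq\mathbb R^d$. If $F_1,\dots,F_d$ have cost at most $\rho$, then $N(F_1,\dots,F_d)\le\rho^d$.*

*Proof.* We show by induction on the total size of the formulas that
$$N(F_1,\dots,F_d)\le\prod_{i=1}^d\max\{\rho(F_i),\tau\}\qquad\text{whenever }\tau\ge\max_i\tau(F_i).\tag{1}$$
The choice $\tau=\rho$ gives the proposition.

If all the $F_i$ are leaves, then $N=1$. Otherwise we may assume that $F_1=\min_{k\le w}(G_k+H_k)$ and $\tau=\tau(F_1)$. Each joint region contains an open set on which, for some $k$, both $G_k$ and $H_k$ are affine and $F_1=G_k+H_k$. The corresponding regions of $G_k$ and $H_k$ determine the region of $F_1$. Therefore
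$$N(F_1,\dots,F_d)\le\sum_{k=1}^wN(G_k,H_k,F_2,\dots,F_d).$$
By Lemma 4, each summand is at most a sum of $d+1$ numbers to which (1) applies by induction. There $G_k$ and $H_k$ contribute the factor $\tau$, which is the smallest possible factor. So each of these numbers is at most $\tau\prod_{i\ge2}\max\{\rho(F_i),\tau\}$. Since $(d+1)w\tau\le\rho(F_1)$, we obtain (1). ∎

The matrix $\bar A(t)$ is not affine in $t$. However, $\lambda(A(t))$ is concave, and this suffices.

**Proposition 7.** *Let $A(t)$ be a line and let $F$ have cost $\rho$. Then $F(\bar A(t))$ is the minimum of a fixed set of at most $\rho$ terms of $F$. Moreover, $\mathbb R$ splits into at most $2\rho$ intervals, on each of which one of these terms attains the minimum.*

*Proof.* At $\bar A(t)$, a term has the form $\alpha+\beta t-k\lambda(A(t))$. So the difference of two terms is convex or concave.

Given an ordered list of $r$ terms, select at each $t$ the first minimizer. For two terms $f,g$, one of the sets $\{f\le g\}$ and $\{f>g\}$ is an interval. Thus the selections never alternate as $f,g,f,g$. A sequence on $r$ symbols with no such alternation and no immediate repetition has length at most $2r-1$ [DS]. Hence the selection is constant on each of at most $2r-1$ intervals, and the first claim implies the second.

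The first claim follows by induction. If $G_k$ and $H_k$ each need at most $\tau$ terms, overlaying their intervals shows that $G_k+H_k$ needs at most $4\tau$. So $F$ needs at most $4w\tau(F)\le\rho$. ∎

## 3. Taut paths

In an acyclic graph, consecutive pieces of a path occupy disjoint intervals of a topological order. This section provides a substitute for graphs with cycles.

Put $\eta=1/100$. Let $c$ be a positive matrix, with distances $\delta(u,v)$. A path is *taut* for $c$ if each of its subpaths, say from $u$ to $v$, has $c$-length at most $(1+\eta)\delta(u,v)$.

**Lemma 8.** *For a $d$-parameter network, hyperplanes cut $\Omega$ into $n^{O(d)}$ open convex cells with the following property. If $t$ and $t_0$ lie in the same cell, every shortest path for $A(t)$ is taut for $A(t_0)$.*

*Proof.* For all edges $e,f$ and integers $1\le k\le400n$, cut along $400nA_e=kA_f$ unless this equation holds identically. These $O(n^5)$ hyperplanes give $n^{O(d)}$ cells.

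Subpaths of shortest paths are shortest. So it suffices to compare a shortest path $P$ at $t$ with a shortest path $P'$ at $t_0$ having the same ends. Let $f$ be the longest edge of $P\cup P'$ at $t$, and measure lengths in units of $A_f$. At $t$, the lengths $\ell$ of $P$ and $\ell'$ of $P'$ satisfy $\ell\le\ell'$ and $\ell'\ge1$.

From $t$ to $t_0$, each ratio $A_e/A_f$ with $e\in P\cup P'$ changes by at most $1/(400n)$. Hence at $t_0$ the ratio of the two lengths is at most
$$\frac{\ell'+1/400}{\ell'-1/400}<1+\eta.\qquad∎$$

From now on put
$$a=\lceil x^{1/3}\rceil,\qquad R=2^a.$$
For nodes $y_1,\dots,y_r$ with $r\le2a+4$ and an index $1\le s<r$, consider the set of nodes $z$ such that some taut path visits
$$y_1,\dots,y_s,z,y_{s+1},\dots,y_r$$
in this order. Let $\mathcal S(c)$ be the family of these sets. Then $\log|\mathcal S(c)|=O(ax)$.

**Lemma 9.** *Cut a taut path $P$ into consecutive nontrivial subpaths $P_1,\dots,P_k$, where $k\le R^a$. There are sets $S_1,\dots,S_k\in\mathcal S(c)$ such that $S_i$ contains the interior nodes of $P_i$, and each node lies in at most $R^2$ of them.*

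*Proof.* Let $P_i$ run from $z_{i-1}$ to $z_i$ and have length $L_i>0$. Its *anchors* are $z_{i-1}$, $z_i$, and those of the nodes $z_{i-1-R^s}$ and $z_{i+R^s}$, $0\le s\le a$, that exist. Let $S_i$ consist of all $z$ such that some taut path visits the anchors in order, with $z$ between $z_{i-1}$ and $z_i$. The path $P$ itself shows that $S_i$ contains the interior of $P_i$.

Fix $z$ and let $I=\{i:z\in S_i\}$, assumed nonempty. For $i\in I$ we have
$$\delta(z_{i-1},z)+\delta(z,z_i)\le(1+\eta)L_i.$$
For $i<j$ in $I$, put $g_{ij}=L_{i+1}+\dots+L_{j-1}$. Since $P$ is taut,
$$L_i+g_{ij}+L_j\le(1+\eta)\big(\delta(z_{i-1},z)+\delta(z,z_j)\big).$$
Combining these inequalities gives
$$\delta(z,z_i)+g_{ij}+\delta(z_{j-1},z)\le3\eta(L_i+L_j).\tag{2}$$

Now let $j\in I$ minimize $L_j$. Let $i<i'$ be consecutive elements of $I$ below $j$, and let $R^s$ be the least power of $R$ with $R^s\ge i'-i$. We claim that $i+R^s\ge j$.

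Suppose not. Then the anchor $y=z_{i+R^s}$ of $P_i$ lies on $P$ between $z_{i'}$ and $z_{j-1}$, inclusive. By (2) for the pair $i',j$,
$$\delta(z,y)\le\delta(z,z_{i'})+g_{i'j}\le6\eta L_{i'}.$$
Some taut path visits $z,z_i,y$ in order, so $\delta(z_i,y)\le(1+\eta)\delta(z,y)$. The part of $P$ from $z_i$ to $y$ contains $P_{i'}$, so $L_{i'}\le(1+\eta)\delta(z_i,y)$. Together these give $1\le6\eta(1+\eta)^2$, which is false.

Thus $j-i\le R^s<R(i'-i)$, that is, $j-i'<(1-1/R)(j-i)$. So $I$ has at most $1+R\ln k$ elements below $j$. Reversing all edges gives the same bound above $j$. Hence $|I|\le3+2Ra^2\le R^2$ for large $n$. ∎

## 4. Construction of the formulas

We split a path recursively at randomly chosen hubs. A split is cheap if the path is long, since then few hubs are needed. It is also cheap if the path is confined to few nodes. The constant $1/4$ arises because the length and the number of available nodes can be reduced simultaneously.

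### 4.1. Hubs

Put $Q=R^{a-1}$ and $\nu=\log Q=a^2-a$. Let $J$ be the least integer with $Q^J\ge10n$, so $J=O(a)$. Let $\mathcal S$ be either $\mathcal S(c)$ or $\{V\}$. A *window* is an intersection of at most $J$ members of $\mathcal S$, the empty intersection being $V$.

A *hub system* is a chain $V=U_0\supseteq U_1\supseteq\dots\supseteq U_J$. It is *good* for a path $P$ if:

1. $|U_j\cap W|\le R\max\{1,|W|Q^{-j}\}$ for every $j$ and every window $W$;
2. $P$ has no node in $U_J$;
3. for $j\ge1$, any $R^a$ consecutive members of $U_{j-1}$ along $P$ include a member of $U_j$.

A system that is good for $P$ is good for its subpaths.

**Lemma 10.** *There are $n^2$ hub systems such that every path has a good one among them.*

*Proof.* Form $U_j$ by keeping each node of $U_{j-1}$ independently with probability $1/Q$. By the Chernoff bound, condition 1 fails for a given $j$ and $W$ with probability at most $2^{-R}$. There are $2^{O(x^{5/3})}$ windows and $R\ge2^{x^{1/3}}$, so condition 1 holds with probability $1-o(1)$.

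For a given path, condition 2 fails with probability at most $1/10$. Condition 3 fails with probability at most $Jn(1-1/Q)^{QR}=o(1)$. So the system is good with probability at least $1/2$. There are fewer than $2^{n^2}$ paths, and $n^2$ independent samples suffice. ∎

### 4.2. Budgets

Fix a hub system and put $\kappa=\log(\theta^2(J+2))$. For nodes $u,v$, a set $W\subseteq V$ and a real budget $\beta\ge0$, let $F(u,v,W,\beta)$ be the minimum of the following options:

- the leaf $A_{uv}$, or the leaf $0$ if $u=v$;
- $\min_{S\in\mathcal S}F(u,v,W\cap S,\beta')$, where $\beta'=\beta-\kappa-\log|\mathcal S|$;
- for each $0\le j<J$ with $U_j\cap W\neq\emptyset$,
$$\min_{z\in U_j\cap W}\big(F(u,z,W,\beta')+F(z,v,W,\beta')\big),\qquad\beta'=\beta-\kappa-\log|U_j\cap W|.$$

Options with $\beta'<0$ are omitted. If only the leaf remains, the formula is that leaf.

Every term is the length of a walk from $u$ to $v$. By induction the cost is at most $2^\beta$: when the formula is not a leaf, there are at most $J+2$ options, each of cost at most $\theta2^{\beta-\kappa}$.

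For a path $P$ from $u$ to $v$, write $b(P,W)\le\beta$ to mean that $P$ occurs as a term of $F(u,v,W,\beta)$. Increasing $\beta$ preserves this property. Put
$$M(X,Y)=\max_{0\le T\le Y}T(X-T).$$
This function is nondecreasing in both arguments and is at most $X^2/4$. For $0\le\xi\le\nu\le Y$, it satisfies
$$\xi\,(X-Y)_++M(X-\xi,Y-\nu)\le M(X,Y).\tag{3}$$
For $X<Y$, this is monotonicity. For $X\ge Y$, let $T'$ attain $M(X-\xi,Y-\nu)$ and take $T=T'+\xi\le Y$. Then $T(X-T)=\xi(X-T)+T'(X-\xi-T')$, which proves (3).

**Lemma 11.** *There is $\Gamma=O(ax+a^2\kappa)$ with the following property. Suppose the hub system is good for $P$, and $P$ has no interior node in $U_j$.*

*(a) We have $b(P,V)\le\sum_{i=1}^j\nu\,(x-i\nu)_++j\Gamma$.*

*(b) Let $\mathcal S=\mathcal S(c)$ and let $P$ be taut. Let $W$ be an intersection of at most $J-j$ members of $\mathcal S$ that contains the interior of $P$. If $|W|\le2^X$ with $X\le x$, then $b(P,W)\le M(X,j\nu)+j\Gamma$.*

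*Proof.* We use induction on $j$. For $j=0$ the path is an edge.

For $j\ge1$, cut $P$ at its interior nodes in $U_{j-1}$. By condition 3 this gives $k\le R^a=2^{a^2}$ pieces $P_1,\dots,P_k$. In (a), put $W=V$ and $X=x$. In both cases the cut points lie in $U_{j-1}\cap W$. By condition 1, a split at one of them lowers the budget by at most
$$\pi=(X-j\nu)_++a^2+\kappa.$$

For (a), perform the splits along a binary tree of depth at most $a^2=\nu+a$. Each piece is reached after spending at most $\nu(x-j\nu)_++O(ax+a^2\kappa)$, since $a^4=O(ax)$. The induction hypothesis completes the step.

For (b), take the sets $S_i$ of Lemma 9 and put
$$W_i=W\cap S_i,\qquad\omega_i=\max\{|W_i|2^{-X},2^{-\nu}\},\qquad\xi_i=\log(1/\omega_i).$$
Then $0\le\xi_i\le\nu$ and $|W_i|\le2^{X-\xi_i}$. Also
$$\omega:=\sum_i\omega_i\le R^2+k/Q\le2R^2.$$
By a theorem of Gilbert and Moore [GM], there is a binary tree with leaves $1,\dots,k$ in this order in which leaf $i$ has depth at most $\log(\omega/\omega_i)+2$. Here this is at most $\xi_i+2a+3$.

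Perform the splits along this tree, and at leaf $i$ replace $W$ by $W_i$. The amount spent on the way to $(P_i,W_i)$ is at most
$$(\xi_i+2a+3)\pi+\kappa+\log|\mathcal S|\le\xi_i(X-j\nu)_++\Gamma$$
for a suitable $\Gamma=O(ax+a^2\kappa)$. By induction,
$$b(P_i,W_i)\le M(X-\xi_i,(j-1)\nu)+(j-1)\Gamma.$$
Now apply (3) with $Y=j\nu$. ∎

**Proposition 12.** *For distinct nodes $u,v$, there are formulas whose terms are lengths of walks from $u$ to $v$ and which include:*

*(a) all paths from $u$ to $v$, with cost at most $2^{x^2/2+O(x^{5/3}+x\log d)}$;*

*(b) all paths from $u$ to $v$ that are taut for a given $c$, with cost at most $2^{x^2/4+O(x^{5/3}+x\log d)}$.*

*Proof.* Apply Lemma 11 with $j=J$, $W=V$ and $X=x$. We have $\sum_{i\ge1}\nu(x-i\nu)_+\le x^2/2$, $M(x,J\nu)\le x^2/4$ and $J\Gamma=O(x^{5/3}+x\log d)$. Take the minimum over the hub systems of Lemma 10. This multiplies the cost by $\theta n^2$. ∎

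*Proof of Theorem 1 (upper bound).* Consider one cell from Lemma 8. On it, each off-diagonal entry of $A(t)^*$ equals the formula of Proposition 12(b), because its terms are walks and they include a shortest path.

Let $\rho$ bound the costs of these formulas. By Lemma 4 and Proposition 6, the entries have at most $(n^2\rho)^d$ joint regions in the cell. Every joint region in $\Omega$ meets one of the $n^{O(d)}$ cells, and the bound follows. ∎

*Proof of Theorem 2 (upper bound).* Take $d=1$. As $\bar A(t)$ has no negative cycle, the formulas of Proposition 12(a) compute the off-diagonal entries of $\bar A(t)^*$. The diagonal entries are $0$.

Let $\rho$ bound the costs. By Proposition 7, each pair $u,v$ has a list of at most $\rho$ walks that contains a shortest one for every $t$. Moreover, $\mathbb R$ splits into at most $2n^2\rho$ intervals on each of which every pair has a fixed shortest walk.

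A minimum mean cycle has length $0$ in $\bar A(t)$. It therefore consists of an edge $v\to u$ and a shortest walk from $u$ to $v$, possibly empty. We may replace that walk by a listed one. So $\lambda(A(t))$ is always the mean of one of at most $n^2\rho$ fixed closed walks. Being concave, it has at most $n^2\rho$ pieces.

Overlaying the two subdivisions gives $\Psi(n)\le3n^2\rho$. ∎

## 5. Networks with many pieces

### 5.1. Reading the digits of the parameter

Fix $m\ge1$ and $q\ge2$. For $u\in\{0,\dots,q-1\}^m$, put
$$\Delta_j=(3q)^{-j},\qquad\alpha_j(u)=\sum_{i\le j}u_i\Delta_i,\qquad I_u=[\alpha_m(u),\,\alpha_m(u)+\Delta_m/3].$$
Since $q\Delta_{j+1}=\Delta_j/3$, every $t\in I_u$ satisfies
$$u_j\le\frac{t-\alpha_{j-1}(u)}{\Delta_j}\le u_j+\frac13\qquad(1\le j\le m).\tag{4}$$
In particular, the $I_u$ are disjoint subintervals of $[0,1]$.

A *word* $w$ is a sequence of letters $(j,\varepsilon)$ with $j\in[m]$ and $\varepsilon=\pm1$. Its *strip* is a layered graph with $|w|+1$ layers, each a copy of $\mathbb Z$. The step belonging to a letter $(j,\varepsilon)$ has the edges $y\to y+\varepsilon r$ for $0\le r<q$.

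The *canonical path* for $u$, from a given start, takes $r=u_j$ at every letter $(j,\pm)$. Its total displacement is the *shift* $s_w(u)$. A weighting of the strip is *admissible* if each edge has length $\text{const}+krt$, where $k$ depends only on the step.

**Definition 13.** A word *realizes* a function $f(y,u)$ if, for every range $B$ and margin $\gamma>0$, there are an admissible weighting and affine functions $h_u(t)$ with the following property. For $|y|\le B$ and $t\in I_u$, the canonical path from $y$ has length $f(y,u)+h_u(t)$, and every other path from $y$ to the last layer is longer by at least $\gamma$.

Adding a function of $u$ to $f$ does not affect realizability.

**Lemma 14.** *Let $w_1,w_2$ be words and put $s=s_{w_1}(u)$.*

*(a) If they realize $f_1$ and $f_2$, then $w_1w_2$ realizes $f_1(y,u)+f_2(y+s,u)$.*

*(b) Suppose both realize $Dy\,\alpha_{j-1}(u)$ for every real $D$. Then for every real $D$ and every $\sigma:\mathbb Z\to\mathbb R$, the word $w_1\,(j,\varepsilon)\,w_2$ realizes*
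$$Dy\,\alpha_{j-1}(u)+\Delta_ju_j\,\sigma(y+s).$$

*Proof.* Fix $B$ and $\gamma$. Only finitely many nodes are reachable from the starts $|y|\le B$, and we take the ranges of both parts large enough to include them.

(a) Let $C$ bound $|f_2|$ on this range, and give both parts the margin $\gamma+2C$. A noncanonical path pays this margin at least once. It gains at most $2C$ by entering $w_2$ at a different node.

(b) Write $\alpha=\alpha_{j-1}(u)$ and let $K$ be large. Let $w_1$ realize $-\varepsilon Ky\alpha$, and let $w_2$ realize $(\varepsilon K+D)y\alpha$. Give the middle edge $z\to z+\varepsilon r$ the length
$$K\big(\tfrac12\Delta_jr^2-rt\big)+\Delta_jr\,\sigma(z).$$
Consider the path from $y$ that is canonical in both parts and takes $r$ in the middle. Up to an affine function of $t$ that depends only on $u$, its length is
$$Dy\alpha+K\big(\tfrac12\Delta_jr^2-r(t-\alpha)\big)+r\big(\varepsilon D\alpha+\Delta_j\sigma(y+s)\big).\tag{5}$$
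By (4), the second summand is smaller at $r=u_j$ than at any other integer, by at least $K\Delta_j/6$. The third summand is bounded independently of $K$. Choose $K$ so that $r=u_j$ wins by at least $\gamma$. At $r=u_j$, expression (5) has the required form.

With $K$ fixed, the middle edges and the function $(\varepsilon K+D)z\alpha$ are bounded on the reachable nodes, for $t\in[0,1]$. As in (a), sufficiently large margins in the two parts make all remaining paths longer by at least $\gamma$. ∎

**Lemma 15.** *(a) For $1\le j\le m$, there are words $G_j^\pm$ of length $2^j-1$ and shift $\pm u_j$ that realize $Dy\,\alpha_j(u)$ for every $D$. Their canonical paths stay within distance $2jq$ of the start.*

*(b) There is a word $E$ of length less than $6\cdot2^m$ and shift $0$ that realizes $\sigma(y)\alpha_m(u)$ for every $\sigma:\mathbb Z\to\mathbb R$. Its canonical paths stay within distance $3mq$ of the start.*

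*Proof.* (a) Let $G_0^\pm$ be the empty word, which realizes $0=Dy\,\alpha_0(u)$. Put
$$G_j^\varepsilon=G_{j-1}^+\,(j,\varepsilon)\,G_{j-1}^-.$$
The shifts of the outer parts cancel, and the last part starts within distance $2q$ of the start. By Lemma 14(b) with $\sigma(z)=Dz$, the word realizes $Dy\,\alpha_j(u)$ plus a function of $u$.

(b) The word $Z_j=G_j^+G_j^-$ has shift $0$. It realizes every $Dy\,\alpha_j(u)$ by Lemma 14(a), with the second part realizing $0$. Put
$$E_j=Z_{j-1}\,(j,+)\,Z_{j-1}\,G_j^-.$$
This word has shift $0$ and length less than $3\cdot2^j$. Its canonical paths stay within distance $(2j+1)q$ of the start. By Lemma 14(b) with $D=0$, followed by Lemma 14(a), it realizes $\Delta_ju_j\sigma(y)$. Take $E=E_1\cdots E_m$ and apply Lemma 14(a) again. ∎

### 5.2. Paths

*Proof of Theorem 1 (lower bound).* Weight the strip of $G_m^+$ so that it realizes $0$. Take position $0$ of the first layer as the source, and keep only the positions $|y|\le2mq$. Join the last layer to a new sink by edges of length $0$. This graph has at most $6m2^mq$ nodes.

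On $I_u$, the canonical path for $u$ is the unique shortest path. These paths are distinct, because every $j\in[m]$ occurs in the word. So the distance has at least $q^m$ regions.

Put $n'=\lfloor n/d\rfloor$, $m=\lfloor\frac12\log n'\rfloor$ and $q=\lfloor n'/(6m2^m)\rfloor$. Join $d$ copies in series, with one parameter for each. The distance has at least $q^{md}$ regions, and
$$m\log q=\tfrac14x^2-O(x\log x+x\log d).$$

Finally, restrict the parameters to a bounded box containing $[0,1]^d$, and add a large constant to every edge. This makes the lengths positive and shifts all source-to-sink paths equally. If the edges are made undirected, a path with a backward step has at least two extra edges, so it is not shortest. ∎

### 5.3. Cycles

For cycles we can do better, because all nodes of a smaller network can share a single strip. Call a line of matrices *row-sloped* if $A_{yz}(t)=a_{yz}+\sigma(y)t$.

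**Proposition 16.** *Suppose the eigenvalue of a row-sloped line of order $B\ge2$ has $N$ breakpoints in $(0,1)$. Then for every $m\ge1$ there is a row-sloped line of order $42m2^mB$ whose eigenvalue has at least $B^mN$ breakpoints in $(0,1)$.*

*Proof.* Put $q=B$ and $\ell=\Delta_m/3$. Extend $\sigma$ from $[B]$ to $\mathbb Z$ by zero. Weight the strip of $E$ so that it realizes $-\sigma(y)\alpha_m(u)/\ell$, with range $B$ and a large margin. Keep the positions within distance $3mq$ of $[B]$. At most $6\cdot2^m\cdot7mB$ nodes remain.

For $y,z\in[B]$, add a *return edge* from $y$ in the last layer to $z$ in the first, of length $a_{yz}+\sigma(y)t/\ell$. Every closed walk now decomposes into *rounds* of $|E|+1$ edges. Each round leads from some $y\in[B]$ to some $z\in[B]$ in the first layer.

Let $t=\alpha_m(u)+\ell t'$ with $t'\in[0,1]$. Choose the margin larger than twice the largest absolute length of a return edge on $[0,1]$. Then the shortest round from $y$ to $z$ follows the canonical path, which ends at $y$. Its length is
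$$-\frac{\sigma(y)\alpha_m(u)}{\ell}+h_u(t)+a_{yz}+\frac{\sigma(y)t}{\ell}=A_{yz}(t')+h_u(t).$$
So the minimum cycle mean of the new graph on $I_u$ is
$$\frac{\lambda(A(t'))+h_u(t)}{|E|+1}.$$
This function has $N$ breakpoints inside each of the $B^m$ intervals $I_u$.

It remains to make the line row-sloped. A strip edge $y\to y'$ has slope $kr=k\varepsilon(y'-y)$, and the slope of a return edge depends only on its tail. Thus every slope is a function of the tail plus a function of the head. At each node, move the head contribution from the incoming edges to the outgoing ones. This changes no cycle length, and now slopes depend only on tails.

Add nodes to reach the stated order. Give each missing edge the slope of its tail and a large constant term. The minimum cycle mean on $[0,1]$ is unchanged. ∎

*Proof of Theorem 2 (lower bound).* Start with two nodes carrying loops of lengths $t$ and $1/2$, joined by long edges. This gives a row-sloped line with one breakpoint in $(0,1)$.

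Apply Proposition 16 repeatedly with $m=\lceil\sqrt x\rceil$. After $i$ steps the order is $B_i=2(42m2^m)^i$. Let $k$ be maximal with $B_k\le n$, so that $mk=x-O(\sqrt x\log x)$. Pad the final matrix to order $n$. The logarithm of its number of breakpoints is at least
$$\sum_{i<k}m\log B_i\ge m^2\binom k2=\tfrac12x^2-O(x^{3/2}\log x).\qquad∎$$

Corollary 3 follows by comparing the two theorems.

## 6. Examples

**Example 17 ($m=q=2$).** The word $G_2^+$ is $(1,+)(2,+)(1,-)$. With suitable constants in Lemma 14, the path from $0$ with steps $r_1,r_2,r_3\in\{0,1\}$ has length
$$(r_1+r_3)(100-1200t)+r_2(1-72t)+12\,r_3(r_1+r_2).$$
The last term is a legitimate edge length, since $r_1+r_2$ is the position before the third step. At $t=0,\frac1{36},\frac16,\frac7{36}$, the shortest paths are
$$(0,0,0),\quad(0,1,0),\quad(1,0,1),\quad(1,1,1).$$
The last term resets $r_2$ when the first digit changes.

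**Example 18 (acyclic graphs with arbitrary lengths).** Number the nodes in topological order. Restrict $\Omega$ to a bounded open convex set that meets every region. Add $C(j-i)$ to the length of each edge $i\to j$. For large $C$ all lengths become positive, and each finite distance changes by a constant. So Theorem 1 holds for acyclic graphs with lengths of any sign.

**Example 19 (one parameter, no negative cycles).** Suppose $A(t)$ has no negative cycle on an open interval. Choose a point in each joint region, and an interval $[t_0,t_1]$ in the domain containing these points in its interior.

At $t_0$ and at $t_1$ there are node potentials that make all reduced lengths nonnegative. Interpolating them affinely does the same on all of $[t_0,t_1]$. This changes distances by affine functions, so it preserves the regions.

Now add a small positive constant to every edge. At each chosen point, the new shortest paths are among the old ones, so the slopes of the distances there are unchanged. The chosen points therefore remain in distinct joint regions, and Theorem 1 applies.

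Thus the Kleene star has exponent $1/4$ along every line segment on which it exists. The exponent $1/2$ of Theorem 2 is possible because $\bar A(t)$ follows a curve on the boundary of that domain. We do not determine the exponent of the eigenvalue for $d\ge2$, nor that of the Kleene star for $d\ge2$ when both cycles and negative edges are allowed.
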